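\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem{Claim}{Claim}
\newtheorem{Definition}{Definition}
\newtheorem{Notation}{Notation}
\newtheorem{Question}{Question}

\title{On the Jumps of the Maximum Degree of Induced Subgraphs of Tensor Powers of Complete Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How small can the maximum degree of an induced subgraph of the tensor power $K_k^{\otimes n}$ be, given its density? The minimum possible average degree is one lower bound. Popova proved that, for $k=3$, this bound is exceeded by a constant fraction of the degree as soon as the density passes $1/3$ or $2/3$. These jumps resemble the one in Huang's theorem on the hypercube.

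We prove the same statement for every density in $[1/k,1)$ and every $k\geq3$, and we determine all sets that attain the average-degree bound. For the triangle this gives three new jumps, at $4/9$, $16/27$ and $8/9$, and proves Popova's conjecture that the bound is attained at only finitely many densities. We also show that the best constant in her theorem lies between $1/15$ and $17/128$, which determines it within a factor of two.
\end{abstract}

\tableofcontents

\section{Introduction}

The sensitivity conjecture was settled by the following theorem of Huang.

\begin{Theorem}\cite{Huang}
If a set contains more than half of the vertices of the hypercube $Q_n$, then one of its vertices has at least $\sqrt n$ neighbours in the set.
\end{Theorem}

So the least possible maximum degree jumps when the number of vertices passes the independence number. Similar jumps were found in other Cayley graphs by Alon and Zheng~\cite{AZ}, Potechin and Tsang~\cite{PT}, and Garc\'ia-Marco and Knauer~\cite{GK}. The corresponding problem for Kneser graphs was studied by Frankl and Kupavskii~\cite{FK} and by Chau, Ellis, Friedgut and Lifshitz~\cite{CEFL}. The closest earlier work is that of Popova~\cite{Popova} on powers of complete graphs.

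\begin{Notation}
The graph $K_k^{\otimes n}$ has vertex set $\Z_k^n$, and two words are adjacent if they differ in every coordinate. It is $(k-1)^n$-regular. The density of $F\subseteq\Z_k^n$ is $|F|/k^n$. For a graph $G$, let $\Delta_G(m)$ be the least maximum degree of an induced subgraph $G[F]$ with $|F|=m$. For $1/k\leq\alpha\leq1$, put
$$\bar a_k(\alpha):=\frac{q}{k-1}\Big(2-\frac{q+1}{k\alpha}\Big),\qquad q=\lfloor k\alpha\rfloor.$$
\end{Notation}

The function $\bar a_k$ is continuous and strictly increasing. Popova showed that $\bar a_k(\alpha)(k-1)^n$ is the least average degree of an induced subgraph of density $\alpha$.

\begin{Definition}
A set $F\subseteq\Z_k^n$ of density $\alpha\in[1/k,1)$ is \emph{perfect} if $\Delta(K_k^{\otimes n}[F])=\bar a_k(\alpha)(k-1)^n$.
\end{Definition}

Her main theorem on tensor powers can be stated as follows.

\begin{Theorem}\cite[Theorem 6]{Popova}\label{thm-old}
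There is $c>0$ such that, for $\alpha\in\{1/3,2/3\}$, every $F\subseteq\Z_3^n$ with $|F|>\alpha3^n$ satisfies $\Delta(K_3^{\otimes n}[F])\geq(\bar a_3(\alpha)+c)2^n$.
\end{Theorem}

She extended this to the densities $q/k$ for every $k\geq3$. For $k=3$ she also found perfect sets of densities $4/9$, $16/27$ and $8/9$, excluded perfect sets of density in $(1/3,6/17]$ and in $(2/3,1)\setminus\{8/9\}$, and proved a gap above the average-degree bound for all $\alpha\in(2/3,1)$ outside the sequence $8/9,32/33,128/129,\dots$. She conjectured that perfect sets exist at only finitely many densities \cite[Conjecture 3]{Popova}, and asked for the best constant in Theorem~\ref{thm-old} \cite[Question 2]{Popova}. Her constant depends on the unspecified constant in a stability lemma from~\cite{ADFS}.

\paragraph{Our results.} Our main result extends Theorem~\ref{thm-old} to the whole range of densities.

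\begin{Theorem}\label{thm-gap}
For every $k\geq3$ and every $\alpha\in[1/k,1)$ there is $c=c(k,\alpha)>0$ such that, for all $n$, every $F\subseteq\Z_k^n$ with $|F|>\alpha k^n$ satisfies
$$\Delta(K_k^{\otimes n}[F])\geq(\bar a_k(\alpha)+c)(k-1)^n.$$
The same bound holds if $|F|=\alpha k^n$ and $F$ is not perfect. If there is no perfect set of density $\alpha$ in any dimension, it holds whenever $|F|\geq(\alpha-c)k^n$.
\end{Theorem}

In particular, there is a jump at the density of every perfect set. We determine all of these sets. Write $I_t:=\{0,\dots,t-1\}$.

\begin{Theorem}\label{thm-class}
Let $k\geq3$. Up to permuting the coordinates, permuting the symbols in each coordinate, and adding factors $\Z_k$, the perfect sets are exactly the following:
\begin{enumerate}[a.]
\item $I_t$ for $1\leq t\leq k-1$;
\item $I_t\times I_{k-1}$ for $2\leq t\leq k-1$;
\item for $k=3$ only, $\Z_3^4\setminus C$ and $I_2\times(\Z_3^4\setminus C)$, where $C$ consists of nine words at pairwise Hamming distance at least $3$ (as in the ternary Hamming code).
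\end{enumerate}
\end{Theorem}

These examples appear in~\cite{Popova}; the theorem says that there are no others. This proves her conjecture, and its analogue for every $k$. For $k\geq4$ we obtain $2k-3$ jumps, of which $k-1$ were known. For the triangle we obtain five.

\begin{Corollary}
There is $c>0$ such that, for $n\geq5$ and
$$(\alpha,d)\in\Big\{\Big(\frac13,0\Big),\Big(\frac49,\frac14\Big),\Big(\frac{16}{27},\frac7{16}\Big),\Big(\frac23,\frac12\Big),\Big(\frac89,\frac78\Big)\Big\},$$
we have $\Delta_{K_3^{\otimes n}}(\alpha3^n)=d\,2^n$ and $\Delta_{K_3^{\otimes n}}(\alpha3^n+1)\geq(d+c)2^n$. At every other density in $[1/3,1)$ the average-degree bound is not tight, even asymptotically.
\end{Corollary}

The constant in Theorem~\ref{thm-gap} comes from a compactness argument. At the two original jumps, separate arguments give explicit bounds.

\begin{Theorem}\label{thm-explicit}
The following bounds hold, the lower ones for every $n\geq1$:
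\begin{enumerate}[a.]
\item $\displaystyle\frac1{15}<\frac{\Delta_{K_3^{\otimes n}}(3^{n-1}+1)}{2^n}\leq\frac{81}{448}+o(1)$;
\item $\displaystyle\frac12+\frac{3-\sqrt3}{16}\leq\frac{\Delta_{K_3^{\otimes n}}(2\cdot3^{n-1}+1)}{2^n}\leq\frac12+\frac{17}{128}+o(1)$.
\end{enumerate}
In particular, Theorem~\ref{thm-old} holds with $c=1/15$ and fails with $c=2/15$.
\end{Theorem}

Here $(3-\sqrt3)/16>0.079$ and $17/128<0.133$. The upper bounds $81/448$ and $17/128$ improve the values $3/16$ and $5/32$ obtained by thinning the examples of~\cite{Popova}. We do not determine the exact heights of the jumps.

\paragraph{Structure of the paper.}
Section~\ref{sec-tools} sets up the Fourier decomposition and derives the basic properties of perfect sets. The most useful one is that vertices outside a perfect set have many more neighbours in it than vertices inside. Section~\ref{sec-gap} uses this margin to prove Theorem~\ref{thm-gap}. Sections~\ref{sec-class} and~\ref{sec-explicit} prove Theorems~\ref{thm-class} and~\ref{thm-explicit}; each depends only on Section~\ref{sec-tools}, apart from one example that they share. Section~\ref{sec-open} lists open questions.

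\section{Fourier decomposition and counting along cliques}\label{sec-tools}

\subsection{The spectrum of the tensor product}

Fix $k\geq3$ and put $\rho:=1/(k-1)$. Let $\mu$ be the uniform product measure on $\Omega:=\Z_k^{\N}$. Inner products and norms refer to $\mu$, and $\|\cdot\|$ is the $L_2$ norm. Define $Tg(x):=\E g(y)$, where the $y_i$ are independent and uniform on $\Z_k\setminus\{x_i\}$. For a measurable set $F$ with indicator $f$, let $\bar\Delta(F)$ be the essential supremum of $Tf$ on $F$.

We regard $F\subseteq\Z_k^n$ as a subset of $\Omega$ depending on the first $n$ coordinates. Then $\mu(F)$ is its density and $\bar\Delta(F)=\Delta(K_k^{\otimes n}[F])/(k-1)^n$. Neither changes when we add a factor $\Z_k$, so we always assume $n\geq2$. A measurable set of measure $\alpha\in[1/k,1)$ is called perfect if $\bar\Delta(F)=\bar a_k(\alpha)$. Statements about measurable sets are meant up to null sets.

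Write $g=\sum_Sg_S$, where $g_S$ is the part of the Fourier expansion of $g$ formed by the characters with support $S$. We call $|S|$ the level of $g_S$. Let $D_ig$ be $g$ minus its average over the $i$th coordinate. Then
$$Tg_S=(-\rho)^{|S|}g_S,\qquad D_ig=\sum_{S\ni i}g_S.$$
On functions of mean zero the spectrum of $T$ lies in $[-\rho,\rho^2]$.

\begin{Notation}
For a set $F$ of measure $\alpha$ with indicator $f$, write
$$f=\alpha+\psi+\zeta,\qquad\psi=\sum_i\psi_i,\qquad\psi_i=f_{\{i\}}.$$
Put $w_i:=\|\psi_i\|^2$, $W:=\sum_iw_i$ and $V:=\|\zeta\|^2$, so that $W+V=\alpha(1-\alpha)$. When a coordinate $i$ has been chosen, the \emph{slice} $F_a$ is the section of $F$ at $x_i=a$, a set in the remaining coordinates. Its indicator is $f_a$ and its measure is $\alpha_a=\alpha+\psi_i(a)$. We also write $T$ for the operator on the remaining coordinates.
\end{Notation}

We use the following standard form of hypercontractivity.

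\begin{Lemma}[{\cite[Theorem 10.21]{OD}}]\label{lem-hyper}
For every $r$ there is $C_r=C_r(k)$ such that $\|g\|_4\leq C_r\|g\|$ for every function $g$ supported on levels at most $r$.
\end{Lemma}

\begin{Claim}\label{cl-sse}
For every $\gamma>0$ there is $\eta>0$ such that $\mu(A)\leq\eta$ implies $\|T\un_A\|\leq\gamma\|\un_A\|$.
\end{Claim}

\begin{proof}
Let $g$ be the projection of $\un_A$ onto levels at most $r$. Then $\|g\|^2=\langle g,\un_A\rangle\leq C_r\|g\|\mu(A)^{3/4}$. Hence $\|T\un_A\|^2\leq(C_r^2\mu(A)^{1/2}+\rho^{2r})\mu(A)$. Choose $r$ first and then $\eta$.
\end{proof}

\subsection{Cliques and perfect sets}

Let $(x^1,\dots,x^k)$ be a random clique: in each coordinate, independently, these words take the $k$ symbols in a uniformly random order. Put $N:=\sum_jf(x^j)$. For every real function $g$ of mean zero,
\begin{equation}\label{eq-var}
\E\Big(\sum_jg(x^j)\Big)^2=k\|g\|^2+k(k-1)\langle g,Tg\rangle=k\sum_{|S|\geq2}\big(1-(-\rho)^{|S|-1}\big)\|g_S\|^2.
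\end{equation}
In particular, $\Var N\geq k(1-\rho^2)V$, and $\Var N=0$ if and only if $V=0$.

To a density $\alpha\in[1/k,1)$ we attach the parameters
$$q:=\lfloor k\alpha\rfloor,\qquad\theta:=q\Big(\frac{q+1}{k\alpha}-1\Big)\in(0,1],\qquad d:=\bar a_k(\alpha)=\rho(q-\theta).$$
For every set $F$,
\begin{equation}\label{eq-count}
0\leq\E(N-q)(N-q-1)=k(k-1)\langle f,Tf\rangle-2qk\mu(F)+q(q+1).
\end{equation}
If $\mu(F)=\alpha$, the right side equals $k(k-1)(\langle f,Tf\rangle-\alpha d)$. This is the proof of the average-degree bound in \cite[Appendix A.1]{Popova}.

\begin{Claim}\label{cl-perfect}
Let $F$ be perfect of measure $\alpha$.
\begin{enumerate}[a.]
\item We have $N\in\{q,q+1\}$. Moreover, $Tf=d$ on $F$ and $Tf\geq d+\rho\theta$ off $F$.
\item The probability $\sigma:=\Pp[N=q]$ equals $q+1-k\alpha=\frac{(q+1)\theta}{q+\theta}$, and $V\leq\frac{\sigma(1-\sigma)}{k(1-\rho^2)}$.
\item For slices of the same coordinate, $T(f_a-f_b)=0$ on $F_a\cap F_b$ and $T(f_a-f_b)\geq\theta$ on $F_a\setminus F_b$.
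\item Every slice satisfies $Tf_a\geq d$ on $F_a$.
\end{enumerate}
\end{Claim}

\begin{proof}
Since $\langle f,Tf\rangle\leq\alpha d$, equality holds in \eqref{eq-count}. So $N\in\{q,q+1\}$ and $Tf=d$ on $F$. For $x\notin F$ we have $(k-1)Tf(x)=\E[N\mid x^1=x]\geq q$. This proves (a). Part (b) follows from $\E N=k\alpha$ and \eqref{eq-var}.

Write points as $(a,x)$, with the chosen coordinate first. Then $Tf(a,x)=\rho\sum_{b\neq a}Tf_b(x)$, so $\rho\,T(f_a-f_b)(x)=Tf(b,x)-Tf(a,x)$. Thus (c) follows from (a). For $x\in F_a$, part (c) gives $Tf_b(x)\leq Tf_a(x)$ for all $b$. Hence $d=Tf(a,x)\leq Tf_a(x)$.
\end{proof}

\subsection{The characteristic function of the first level}

In two places we need a statement of Friedgut--Kalai--Naor type~\cite{FKN,ADFS} with good constants. We obtain it from characteristic functions, as is customary in anti-concentration problems. Put $\varphi_i:=|\E e^{2\pi\mathrm i\psi_i}|$. For the slices of the $i$th coordinate and independent uniform symbols $a,b$,
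\begin{equation}\label{eq-phi}
\varphi_i^2=1-2\,\E\sin^2\big(\pi(\alpha_a-\alpha_b)\big),\qquad 2w_i=\E(\alpha_a-\alpha_b)^2.
\end{equation}

\begin{Claim}\label{cl-cos}
For every $F\subseteq\Z_k^n$ we have $\prod_i\varphi_i\geq\E\cos(2\pi\zeta)$. The right side is at least $e^{-25V}$ if $V\leq1/36$, and at least $e^{-33V}$ if $V\leq9/200$.
\end{Claim}

\begin{proof}
Since $f$ takes integer values, $e^{-2\pi\mathrm i\zeta}=e^{2\pi\mathrm i(\alpha+\psi)}$. The $\psi_i$ are independent, which gives the first inequality. The function $t\mapsto\cos(\min(2\pi\sqrt t,\pi))$ is convex and is at most $\cos(2\pi\sqrt t)$. By Jensen's inequality, $\E\cos(2\pi\zeta)\geq\cos(2\pi\sqrt V)$ for $V\leq1/4$. Finally, $\ln\cos(2\pi\sqrt V)$ is concave on $[0,1/16)$ and vanishes at $0$, so it suffices to check the endpoints. They give $1/2>e^{-25/36}$ and $\cos(2\pi\sqrt{0.045})>0.23>e^{-1.485}$.
\end{proof}

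\section{Proof of Theorem~\ref{thm-gap}}\label{sec-gap}

\subsection{Nearly perfect sets converge to a perfect set}

The following lemma is a junta theorem in the spirit of Friedgut~\cite{Friedgut} and Bourgain~\cite{Bourgain}. The margin in Claim~\ref{cl-perfect}(a) allows a short direct proof.

\begin{Lemma}\label{lem-limit}
Let $\alpha\in[1/k,1)$, and let $F_m\subseteq\Z_k^{n_m}$ satisfy $\mu(F_m)\to\alpha$ and $\bar\Delta(F_m)\leq d+o(1)$. After permuting the coordinates of each $F_m$ and passing to a subsequence, $\mu(F_m\triangle F^*)\to0$ for some perfect set $F^*\subseteq\Omega$ of measure $\alpha$.
\end{Lemma}

\begin{proof}
We omit the index $m$ and put $h:=(k-1)Tf$. On $F$ we have $h\leq q-\theta+o(1)$. By \eqref{eq-count}, $\Pp[N<q]=o(1)$. For $x\notin F$ we have $h(x)\geq q-q\,\Pp[N<q\mid x^1=x]$. So $h\geq q-\theta/5$ off $F$, except on a set of measure $o(1)$.

Let $\Phi$ equal $1$ on $(-\infty,q-3\theta/5]$, equal $0$ on $[q-2\theta/5,\infty)$, and be linear in between. Let $B:=\{q-4\theta/5<h<q-\theta/5\}$. Then
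$$\mu(B)=o(1),\qquad\|f-\Phi(h)\|=o(1).$$
Also $\sum_i\|D_ih\|^2=\sum_S|S|\rho^{2|S|-2}\|f_S\|^2\leq1$. Order the coordinates so that $\|D_ih\|$ is nonincreasing. Then $\|D_ih\|^2\leq1/i$.

Fix positive integers $r$ and $J$, and write $[J]=\{1,\dots,J\}$. Summing over all $S$ with $|S|\leq r$ and $S\not\subseteq[J]$, define
$$v:=\sum_Sf_S,\qquad u:=\sum_S\frac{f_S}{|S\setminus[J]|}.$$
Then $v=\sum_{i>J}D_iu$ and $\sum_{i>J}\|D_iu\|^2\leq1$. Let $x^{(i)}$ be obtained from $x$ by resampling the $i$th coordinate. Since $D_iu$ has mean zero in that coordinate,
$$\|v\|^2=\langle f,v\rangle=o(1)+\sum_{i>J}\E\Big[\big(\Phi(h(x))-\Phi(h(x^{(i)}))\big)D_iu(x)\Big].$$
Put $\partial_i:=\frac5\theta|h(x)-h(x^{(i)})|$, so that $\|\partial_i\|=\frac{5\sqrt2}\theta\|D_ih\|$. The two values of $\Phi$ differ by at most $\min(1,\partial_i)$, and they are equal if $x\notin B$ and $\partial_i<1$. Hence they differ by at most $\un_B(x)\partial_i+\partial_i^{3/2}$. H\"older's inequality, Lemma~\ref{lem-hyper} and the Cauchy--Schwarz inequality now give
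$$\|v\|^2\leq o(1)+\sum_{i>J}\big(\mu(B)^{1/4}+\|\partial_i\|^{1/2}\big)\|\partial_i\|\,\|D_iu\|_4\leq o(1)+C J^{-1/4},$$
where $C$ depends only on $k$, $\theta$ and $r$. Consequently,
$$\big\|h-\E[h\mid x_1,\dots,x_J]\big\|^2\leq\|v\|^2+\rho^{2r}\leq o(1)+CJ^{-1/4}+\rho^{2r}.$$

We may take $r$ large and then $J$ large. Thus, for every $\varepsilon>0$, all but finitely many of the uniformly bounded functions $h_m$ lie within $\varepsilon$ of one finite-dimensional space. So the sequence $(h_m)$ is totally bounded in $L_2(\Omega)$, and a subsequence converges to some $h^*$. Along it, $f_m\to f^*:=\Phi(h^*)$. Therefore $f^*$ is the indicator of a set $F^*$ of measure $\alpha$. Since $\E[f_m\max(Tf_m-d,0)]\to0$, we have $Tf^*\leq d$ on $F^*$, and $F^*$ is perfect.
\end{proof}

\begin{Claim}\label{cl-junta}
Every perfect subset of $\Omega$ depends on finitely many coordinates.
\end{Claim}

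\begin{proof}
Take two slices of the $i$th coordinate and let $A:=F_a\setminus F_b$. By Claim~\ref{cl-perfect}(c), $T\un_A\geq\theta$ on $A$. By Claim~\ref{cl-sse} with $\gamma=\theta/2$, either $A$ is null or $\mu(A)>\eta$. So $\|D_if\|$ is either zero or bounded below independently of $i$. But $\|D_if\|\to0$ as $i\to\infty$, because $\sum_S\|f_S\|^2$ converges. Hence $D_if=0$ for all large $i$.
\end{proof}

\subsection{The jump at a perfect set}

We next show that a small change to a perfect set cannot gain vertices without raising the degree substantially. Brakensiek~\cite{Brak} used expansion in a similar way for independent sets.

\begin{Claim}\label{cl-rigid}
Let $F^*$ be perfect of measure $\alpha$. There is $\eta>0$ such that the conditions $\mu(F\triangle F^*)\leq\eta$, $\mu(F)\geq\alpha$ and $\bar\Delta(F)\leq d+\rho\theta/2$ together imply $F=F^*$.
\end{Claim}

\begin{proof}
Take $\eta$ from Claim~\ref{cl-sse} with $\gamma=\rho\theta/4$. Put $A:=F\setminus F^*$ and $B:=F^*\setminus F$, so that $\mu(A)\geq\mu(B)$. By Claim~\ref{cl-perfect}(a), on $A$ we have $T\un_B\geq Tf^*-Tf\geq2\gamma$. Therefore
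$$2\gamma\|\un_A\|\leq\|T\un_B\|\leq\gamma\|\un_B\|\leq\gamma\|\un_A\|,$$
and both $A$ and $B$ are null.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-gap}]
Suppose that one of the three assertions fails for every $c=1/m$, and let $F_m$ be a counterexample. Then $\mu(F_m)\geq\alpha-1/m$ and $\bar\Delta(F_m)<d+1/m$. Since $\bar a_k$ is strictly increasing, the average-degree bound forces $\mu(F_m)\to\alpha$. By Lemma~\ref{lem-limit}, we may assume that $F_m$ converges to a perfect set $F^*$ of measure $\alpha$. By Claim~\ref{cl-junta}, $F^*$ is a perfect set in some finite dimension, which contradicts the hypothesis of the third assertion. In the first two assertions $\mu(F_m)\geq\alpha$, so Claim~\ref{cl-rigid} gives $F_m=F^*$ for large $m$. Then $F_m$ is perfect of density $\alpha$, again a contradiction.
\end{proof}

\section{Classification of the perfect examples}\label{sec-class}

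We first check that the sets in Theorem~\ref{thm-class} are perfect. Density and $\bar\Delta$ are both multiplicative under Cartesian products of sets, and $\bar\Delta(I_t)=\rho(t-1)$. This settles (a) and (b). In (c), the Hamming balls of radius one about the words of $C$ partition $\Z_3^4$. Hence $\sum_iD_i\un_C=3(\un_C-\frac19)$. So $\un_C-\frac19$ lies on level $3$, and
\begin{equation}\label{eq-code}
T\un_C=\tfrac18(1-\un_C).
\end{equation}
The two sets in (c) therefore have $\bar\Delta=\frac78=\bar a_3(\frac89)$ and $\bar\Delta=\frac7{16}=\bar a_3(\frac{16}{27})$.

For the rest of this section, $F\subseteq\Z_k^n$ is perfect. If $\theta=1$, then $V=0$ by Claim~\ref{cl-perfect}(b). Since $f=\alpha+\sum_i\psi_i$ takes only two values, only one $\psi_i$ is nonzero, and $F$ is of type (a). We assume from now on that $\theta<1$, so that $0<\sigma<1$ and $V>0$.

Put $\lambda:=\rho^2$ and $[u,v]:=\langle u,Tv\rangle-\lambda\langle u,v\rangle$. This form is negative semidefinite on functions of mean zero, so it is not positive definite on any plane. Hence
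\begin{equation}\label{eq-reverse}
[u,u]>0\quad\Longrightarrow\quad[u,v]^2\geq[u,u][v,v].
\end{equation}

For two slices of one coordinate, let $A:=F_a\setminus F_b$ and $A':=F_b\setminus F_a$. There is no edge between $A$ and $A'$. Indeed, if $x\in A$ and $y\in A'$ were adjacent, we could extend $(a,x),(b,y)$ to a clique. Replacing these two vertices by $(b,x),(a,y)$ would give a clique with two fewer vertices of $F$, contrary to Claim~\ref{cl-perfect}(a). Thus
\begin{equation}\label{eq-orth}
[\un_A,\un_{A'}]=0.
\end{equation}

\subsection{A large margin forces a box}

\begin{Claim}\label{cl-box}
If $\theta>\lambda$, then $F$ is of type (b).
\end{Claim}

\begin{proof}
By Claim~\ref{cl-perfect}(c), $[\un_A,\un_A]\geq(\theta-\lambda)\mu(A)$, and likewise for $A'$. By \eqref{eq-reverse} and \eqref{eq-orth}, one of $A,A'$ is empty. So we may relabel the symbols to have $F_0\supseteq F_1\supseteq\dots\supseteq F_{k-1}$ in every coordinate. Now $F$ is a down-set. Let $t_i$ be the number of nonempty slices of the $i$th coordinate.

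The zero word lies in $F$ and has a neighbour in $F$, since $d>0$. Hence $(1,\dots,1)\in F$. A nonempty slice $F_a$ contains the zero word, so $T(f_0-f_a)(0)=0$ by Claim~\ref{cl-perfect}(c). As $f_0\geq f_a$, the two slices agree on all words without zeros. Starting from $(1,\dots,1)$, we can therefore raise the coordinates one at a time to the values $t_i-1$ without leaving $F$. Thus $F=\prod_iI_{t_i}$.

For such a box, the largest value of $N$ is $\min_it_i$ and the smallest is $\max(0,k-\sum_i(k-t_i))$. These must equal $q+1$ and $q\geq1$. So one $t_i$ equals $q+1$, another equals $k-1\geq q+1$, and the rest equal $k$.
\end{proof}

\subsection{A small margin forces empty slices}

\begin{Lemma}\label{lem-empty}
If $\theta\leq\lambda$, then some coordinate has at most $q+1$ nonempty slices.
\end{Lemma}

This is trivial for $q=k-1$, so let $q\leq k-2$. The triangle needs its own argument.

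\begin{proof}[Proof for $k=3$]
Here $q=1$, $d=(1-\theta)/2\geq3/8$ and $d\alpha=\alpha-1/3$. Claim~\ref{cl-perfect}(b) gives
\begin{equation}\label{eq-VW}
V\leq\tfrac49(2-3\alpha)(3\alpha-1)\leq\tfrac19,\qquad W\geq3\alpha^2-3\alpha+\tfrac89\geq\tfrac5{36}.
\end{equation}
Suppose that no slice of any coordinate is empty. We derive incompatible bounds on $\kappa:=\E\psi^3=\sum_i\E\psi_i^3$.

By Claim~\ref{cl-perfect}(d), $d\alpha_a\leq\langle f_a,Tf_a\rangle\leq\frac14\alpha_a+\frac34\alpha_a^2$. So $\alpha_a\geq(4d-1)/3$, that is, $\psi_i\geq-M$ for $M:=\alpha-(4d-1)/3$. In particular $M\geq0$. The three values of $\psi_i$ sum to zero, and $\E\psi_i^3$ is their product. If it is negative, the values are $s,t,-(s+t)$ with $s,t>0$. Then $w_i\geq2st$, so $\E\psi_i^3=-st(s+t)\geq-Mw_i/2$. Summing over $i$,
\begin{equation}\label{eq-klow}
\tfrac32\kappa\geq\big(d-\tfrac14-\tfrac34\alpha\big)W.
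\end{equation}

Next we show that $\psi$ is nearly constant on $F$. Its mean on $F$ is $W/\alpha$. Put $g:=f\cdot(\psi-W/\alpha)$ and $Q:=\|g\|^2=\langle g,\psi\rangle$. Since $Tf$ is constant on $F$, the function $g$ is orthogonal to $1$, $f$ and $Tf$. Put $R:=(16T-\mathrm{Id})/3$. Then $Rf=5\alpha-3\psi+R\zeta$ is orthogonal to $g$, so $3Q=\langle g,R\zeta\rangle$. On levels at least $2$ the eigenvalues of $T$ lie in $[-\frac18,\frac14]$, and those of $R$ lie in $[-1,1]$. Hence $Q\leq V/9$.

By Claim~\ref{cl-perfect}(a), the function $u:=2Tf+(1-2d)f-1$ is nonnegative. Its mean is $d\alpha$, its first level is $-2d\psi$, and its second level is $\frac32-2d$ times that of $f$. The function $\psi^2$ lives on levels at most $2$, and $\langle f,\psi^2\rangle=W^2/\alpha+Q$. Therefore
$$\langle u,\psi^2\rangle=d\alpha W-2d\kappa+\big(\tfrac32-2d\big)\big(W^2/\alpha+Q-\alpha W-\kappa\big).$$
By Cauchy--Schwarz, $\langle u,\psi^2\rangle\geq\langle u,\psi\rangle^2/\E u=4dW^2/\alpha$. Rearranging,
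$$\tfrac32\kappa\leq\big(3d-\tfrac32\big)\alpha W+\big(\tfrac32-6d\big)W^2/\alpha+\big(\tfrac32-2d\big)Q.$$
Together with \eqref{eq-klow}, this gives
$$\Big(d-\frac14\Big)\Big(1-3\alpha+\frac{6W}\alpha\Big)\leq\Big(\frac32-2d\Big)\frac QW\leq\frac34\cdot\frac{V}{9W}\leq\frac1{15}.$$
But by \eqref{eq-VW}, the second factor on the left is at least $15\alpha+\frac{16}{3\alpha}-17\geq2\sqrt{80}-17>\frac45$. So the left side exceeds $1/10$, a contradiction.
\end{proof}

\begin{proof}[Proof for $k\geq4$]
Now $\rho\leq1/3$ and $\lambda\leq1/9$. By Claim~\ref{cl-perfect}(b),
\begin{equation}\label{eq-sigma}
\sigma\leq\frac{2\lambda}{1+\lambda}\leq\frac15,\qquad\sigma(1-\sigma)\leq\frac{2\lambda(1-\lambda)}{(1+\lambda)^2}\leq\frac\rho2,\qquad V\leq\frac{2\lambda}{k(1+\lambda)^2}\leq\frac9{200}.
\end{equation}
The bound $\rho/2$ uses $(1+\lambda)^2=(1-\lambda)^2+4\rho^2\geq4\rho(1-\lambda)$.

\medskip
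\textbf{Step 1: some coordinate has two slices whose measures differ by more than $2/5$.}
Since $\alpha(1-\alpha)\geq(k-1)/k^2$, we have
$$\frac V{V+W}\leq\frac{2k(k-1)}{((k-1)^2+1)^2}\leq\frac6{25},$$
so $W\geq\frac{19}6V$. For $|x|\leq2/5$ we have $\sin^2(\pi x)\geq5.6x^2$. If there were no such coordinate, \eqref{eq-phi} would give $\varphi_i^2\leq1-22.4w_i$ for all $i$. Then $\prod_i\varphi_i\leq e^{-11.2W}\leq e^{-35V}$, contrary to Claim~\ref{cl-cos}.

\medskip
\textbf{Step 2: the measures of two nonempty slices of one coordinate differ by at most $2/5$.}
Suppose that $\alpha_b>0$ and $\alpha_a-\alpha_b>2/5$. Define $A,A'$ as above, so that $\mu(A)>2/5$ and $\mu(A')\leq\min(\alpha_b,1/2)$. Every set $X$ of measure $s\geq2/5$ satisfies
$$[\un_X,\un_X]\geq s\big(s-\rho(1-s)-\lambda\big)\geq\frac8{225}.$$
Taking $X=A$ and using \eqref{eq-reverse} and \eqref{eq-orth}, we get $[\un_{A'},\un_{A'}]\leq0$. Put $\delta:=f_a-f_b=\un_A-\un_{A'}$. Taking $X=A\cup A'$ and using \eqref{eq-orth}, we get $[\delta,\delta]\geq8/225$.

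Both $\delta$ and $T\delta$ vanish on $F_a\cap F_b$. Hence $[f_b,\delta]=-[\un_{A'},\un_{A'}]$, which lies between $0$ and $\lambda\mu(A')$. Finally, $d\geq\rho(1-\lambda)\geq\frac83\lambda$, so Claim~\ref{cl-perfect}(d) gives $[f_b,f_b]\geq\frac53\lambda\alpha_b$. By \eqref{eq-reverse},
$$\frac12\lambda^2\alpha_b\geq[f_b,\delta]^2\geq\frac8{225}\cdot\frac53\lambda\alpha_b.$$
This means that $\lambda\geq16/135>1/9$, a contradiction.

\medskip
\textbf{Step 3: counting the nonempty slices.}
Let the coordinate from Step 1 have $t$ nonempty slices. By Step 2, $t\leq k-1$, and their measures lie in an interval $[x,x+0.4]$ with $0\leq x\leq0.6$. We can write $N=\sum_af_a(y^a)$, where $(y^a)$ is a random clique in the remaining coordinates. The covariance of two different terms is at least $-\frac\rho2(\Var f_a+\Var f_b)$. Hence
$$\sigma(1-\sigma)=\Var N\geq\big(1-\rho(t-1)\big)\sum_a\alpha_a(1-\alpha_a)\geq\rho\sum_a\alpha_a(1-\alpha_a).$$
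By \eqref{eq-sigma}, $\sum_a\alpha_a(1-\alpha_a)\leq1/2$.

Put $s:=\sum_a\alpha_a=q+1-\sigma\geq1.8$, and suppose that $t\geq q+2$. Then $t\geq s+1$. Each nonempty slice satisfies $(\alpha_a-x)(x+0.4-\alpha_a)\geq0$, that is, $\alpha_a(1-\alpha_a)\geq(0.6-2x)\alpha_a+x(x+0.4)$. Summing,
$$\sum_a\alpha_a(1-\alpha_a)\geq s(1-x)(0.6-x)+x(x+0.4)\geq2.8x^2-2.48x+1.08>0.53.$$
This contradiction shows that $t\leq q+1$.
\end{proof}

\subsection{The examples stemming from the ternary Hamming code}

The next claim completes the proof of Theorem~\ref{thm-class}. Its eigenvalue step extends an argument from \cite[Section 3.2.2]{Popova}, and its divisibility step is standard for perfect colourings of Hamming graphs (see~\cite{BKMTV}).

\begin{Claim}
If $\theta\leq\lambda$, then $k=3$ and $F$ is of type (c).
\end{Claim}

\begin{proof}
By Lemma~\ref{lem-empty}, we may assume that $F\subseteq G:=I_{q+1}\times\Z_k^{n-1}$. Every clique has exactly $q+1$ vertices in $G$, so $B:=G\setminus F$ is independent. Let $L$ act on functions on $G$ by $Lg(a,x):=\sum_{b\in I_{q+1}\setminus\{a\}}Tg_b(x)$, where $g_b=g(b,\cdot)$. Then $L1=q$ and $L\un_B=\theta(1-\un_B)$. So, with $\beta:=\theta/(q+\theta)$, the function $g:=\un_B-\beta$ satisfies $Lg=-\theta g$.

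If $q=k-1$, then $L=qT$, so $g$ lies on a single odd level $j$ and $\theta=q\rho^j$. In this case put $B':=B$.

If $q\leq k-2$, write $g=g'+g''$, where $g'$ is the average of $g$ over the first coordinate. The operator $L$ preserves this decomposition. Its eigenvalues are $q(-\rho)^j$ on the first summand and $-(-\rho)^{j'}$ on the second. If $g'=0$, then every line $I_{q+1}\times\{x\}$ contains $(q+1)\beta=\sigma$ points of $B$, which is not an integer. So $g'\neq0$, and $\theta=q\rho^j$ with $j$ odd. If also $g''\neq0$, then $\theta=\rho^{j'}$ with $j'$ even. This makes $q$ an odd power of $k-1$, which is impossible. Thus $g''=0$, and $B=I_{q+1}\times B'$ for some $B'$.

In both cases $\un_{B'}-\beta$ lies on level $j$, and $\beta=1/(1+(k-1)^j)$. Also $j\geq3$, because $\theta\leq\lambda$. Evaluate $\sum_iD_i\un_{B'}=j(\un_{B'}-\beta)$ at a point outside $B'$. It shows that this point has exactly $jk/(1+(k-1)^j)$ Hamming neighbours in $B'$. For odd $j\geq3$ this number is less than $1$ unless $k=j=3$.

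So $k=3$, $\beta=1/9$, and every point outside $B'$ has exactly one Hamming neighbour in $B'$. The same identity shows that every point of $B'$ has eight Hamming neighbours outside $B'$. Since no outside point has two neighbours in $B'$, an axis-parallel line with two points in $B'$ lies in $B'$, and so does the plane spanned by two such lines through a common point. Hence the components of $B'$ in the Hamming graph are subcubes, each with four fixed coordinates. There are nine of them, and their pairwise distances are at least $3$.

Let $m_i$ of these subcubes fix the $i$th coordinate, so that $\sum_im_i=36$. This coordinate contributes to the distance of at most $m_i^2/3$ pairs. Therefore
$$108=3\binom92\leq\sum_i\frac{m_i^2}3\leq3\sum_im_i=108.$$
So every $m_i$ is $0$ or $9$. All nine subcubes fix the same four coordinates, and their values there form a set $C$ as in Theorem~\ref{thm-class}(c).
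\end{proof}

\section{Explicit constants for the triangle}\label{sec-explicit}

In this section $k=3$, and we prove Theorem~\ref{thm-explicit}.

\subsection{The jump at density $2/3$}

Let $|F|>2\cdot3^{n-1}$ and $\bar\Delta(F)\leq\frac12+\gamma$. We may assume that $\gamma<3/16$. Since $\E N>2$, the set $F$ contains a triangle. Replace $F$ by a subset of size exactly $2\cdot3^{n-1}$ that still contains it. Put $g:=f-\frac23$ and $R:=(16T-\mathrm{Id})/3$, and define
$$Y:=\sum_{j=1}^3g(x^j)=N-2,\qquad Z:=\sum_{j=1}^3Rg(x^j).$$
On levels at least $2$ the eigenvalues of $R$ lie in $[-1,1]$. The first level does not appear in \eqref{eq-var}, so $\E Z^2\leq\E Y^2$.

Let $p:=\Pp[Y=1]>0$. Since $Y\in\{-2,-1,0,1\}$ and $\E Y=0$, we have $\E Y^2\leq p+2p=3p$. On $F$ we have $Rg=\frac{16}3Tf-\frac{11}3\leq\frac{16}3\gamma-1$. So $Z\leq16\gamma-3<0$ whenever $Y=1$. Therefore
$$(3-16\gamma)^2p\leq\E Z^2\leq3p,$$
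which gives $\gamma\geq(3-\sqrt3)/16$.

\subsection{The jump at density $1/3$}

We first sharpen both sides of the inequality in Claim~\ref{cl-cos}.

\begin{Claim}\label{cl-phi}
If $w_i\leq1/16$, then $\varphi_i\leq e^{-16w_i}$. If $w_i\leq2/27$, then $\varphi_i\leq e^{-10.5w_i}$.
\end{Claim}

\begin{proof}
The product formula for the cosine gives $|\cos\pi x|\leq|1-4x^2|$ for $|x|\leq1$. Hence $\sin^2\pi x\geq8x^2-16x^4$ in this range. The three cyclic differences of the slice measures sum to zero. Their squares sum to $9w_i$, so their fourth powers sum to $(9w_i)^2/2$. By \eqref{eq-phi},
$$\varphi_i^2\leq1-32w_i+288w_i^2.$$
The function $(e^{-v}-1+v)/v^2=\int_0^1(1-s)e^{-sv}\,ds$ is decreasing, and it exceeds $9/32$ at $v=2$. Taking $v=32w_i$ proves the first assertion. On $[1/16,2/27]$ the quadratic is increasing, so it is at most $17/81<e^{-14/9}\leq e^{-21w_i}$. This proves the second.
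\end{proof}

\begin{Claim}\label{cl-tri}
If $\mu(F)=1/3$, then $\E\cos(2\pi\zeta)\geq\frac45-12V$.
\end{Claim}

\begin{proof}
On a random triangle put $t_j:=2\pi\zeta(x^j)$ and $v:=\frac13\sum_jt_j^2$. Since $\sum_j\psi(x^j)=0$, we have $\sum_jt_j=2\pi(N-1)$. As $\E v=4\pi^2V\leq40V$, it suffices to show that
$$\tfrac13\textstyle\sum_j\cos t_j\geq\frac45-\frac3{10}v.$$
We have $3+2\sum_j\cos t_j=|1+e^{\mathrm it_1}+e^{\mathrm i(t_1+t_2)}|^2\geq0$, which settles the case $v\geq13/3$. Otherwise $|\sum_jt_j|\leq3\sqrt v<2\pi$, so $\sum_jt_j=0$. Then $t_j^2\leq2v$ and $\frac13\sum_jt_j^4=\frac32v^2$, whence $\frac13\sum_jt_j^6\leq3v^3$. The Taylor polynomial of degree six lies below the cosine, so
$$\frac13\sum_j\cos t_j\geq1-\frac v2+\frac{v^2}{16}-\frac{v^3}{240}=\frac45-\frac3{10}v+\frac{48-48v+15v^2-v^3}{240}.$$
On $[0,8]$ the last numerator is smallest at $v=2$, where it equals $4$.
\end{proof}

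Suppose now that $|F|>3^{n-1}$ and $\bar\Delta(F)\leq1/15$. Since $\E N>1$, the set $F$ contains an edge. Replace $F$ by a subset of size exactly $3^{n-1}$ that still contains it. Then $\Var N=\E N(N-1)=6\langle f,Tf\rangle>0$. By \eqref{eq-var}, $0<V\leq\frac83\langle f,Tf\rangle$.

Let $1-b_i$ be the largest slice measure of the $i$th coordinate, and assume that $b:=b_1$ is the smallest $b_i$. Every set $\{x_1=a\}$ is independent, so every edge of $F$ has an end outside the largest slice of the first coordinate. This part of $F$ has measure $b/3$. Hence $\langle f,Tf\rangle\leq\frac1{15}\min(\frac{2b}3,\frac13)$, and
\begin{equation}\label{eq-Vb}
0<V\leq\tfrac{16}{135}\min\big(b,\tfrac12\big).
\end{equation}
The slice measures of a coordinate sum to $1$, which gives
\begin{equation}\label{eq-wb}
w_i\leq\tfrac29-\tfrac23s_i(1-s_i),\qquad\text{where } s_i:=\min\big(b_i,\tfrac12\big).
\end{equation}
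For $i\geq2$, inclusion--exclusion gives $\frac{1-b_1}3+\frac{1-b_i}3\leq\frac13+\frac19$. So $b_i\geq1/3$, and $w_i\leq2/27$. By Claims~\ref{cl-cos} and~\ref{cl-tri}, $\prod_i\varphi_i\geq\frac45-12V$. We now use Claim~\ref{cl-phi}, \eqref{eq-Vb}, \eqref{eq-wb} and $W=\frac29-V$ to reach a contradiction in each of three cases.

\medskip
\textbf{Case 1: $b\geq2/5$.} All $w_i$ are at most $14/225<1/16$, and $V\leq8/135$. Thus
$$\prod_i\varphi_i\leq e^{-16\cdot22/135}<0.08<\tfrac45-12V.$$

\textbf{Case 2: $1/3\leq b<2/5$.} All $w_i$ are at most $2/27$. Also $V<1/20$ and $W>1/6$. Thus
$$\prod_i\varphi_i<e^{-7/4}<\tfrac15<\tfrac45-12V.$$

\textbf{Case 3: $b<1/3$.} Now $V<16/405$ and $\sum_{i\geq2}w_i=\frac29-w_1-V\geq\frac49b-V\geq\frac{11}4V$. Thus
$$\prod_i\varphi_i\leq e^{-231V/8}.$$
For $V\leq1/36$ this contradicts Claim~\ref{cl-cos}. For $1/36\leq V\leq16/405$ we have $e^{-231V/8}<\frac45-12V$, a contradiction again. To see this inequality, it suffices by convexity to check the endpoints. There the left side is less than $0.45$ and $0.32$, and the right side is greater than $0.46$ and $0.325$, respectively.

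\medskip
This proves the lower bound in part (a).

\subsection{Examples and the upper bounds}

Let $C\subseteq\Z_3^4$ be the ternary Hamming code, and let $C'$ be another of its cosets. By \eqref{eq-code}, the set $X:=\Z_3^4\setminus(C\cup C')$ has density $7/9$ and $\bar\Delta(X)=3/4$. Consequently:
\begin{itemize}
\item $I_2\times I_2\times X$ has density $\frac{28}{81}=\frac{28}{27}\cdot\frac13$ and $\bar\Delta=\frac3{16}$;
\item $(\Z_3^4\setminus C)\times X$ has density $\frac{56}{81}=\frac{28}{27}\cdot\frac23$ and $\bar\Delta=\frac{21}{32}$.
\end{itemize}
Lift either set to $\Z_3^n$, let $D$ be its maximum degree, and thin it at random as in \cite[Section 3.2.1]{Popova}. That is, fix $p\in(27/28,1)$, keep each vertex with probability $p$, and then delete the vertices of degree greater than $pD+\sqrt{D\ln D}$. By Hoeffding's inequality, the expected surviving fraction is at least $p(1-D^{-2})$, which exceeds $27/28$ for large $n$. Letting $p$ decrease to $27/28$ gives the normalized degrees
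$$\frac{27}{28}\cdot\frac3{16}=\frac{81}{448}\qquad\text{and}\qquad\frac{27}{28}\cdot\frac{21}{32}=\frac12+\frac{17}{128}.$$
This completes the proof of Theorem~\ref{thm-explicit}.

\section{Open questions}\label{sec-open}

The exact heights of the jumps remain unknown. For $k=3$, a set whose indicator lies on levels $0$ and $3$ has $\bar\Delta=(9\alpha-1)/8$, and we know no set of density above $2/3$ that does better.

\begin{Question}
Does every $F\subseteq\Z_3^n$ of density $\alpha>2/3$ satisfy $\Delta(K_3^{\otimes n}[F])\geq\frac{9\alpha-1}8\,2^n$?
\end{Question}

A positive answer would place the height of the jump at $2/3$ between $16/128$ and $17/128$. It would also show that the set $X$ above is optimal at density $7/9$.

We have determined all jumps that start on the average-degree curve. There could be others that start above it, and $7/9$ is a natural candidate.

\begin{Question}
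Is there a jump at some density that is not the density of a perfect set? Are there infinitely many jumps?
\end{Question}

\begin{thebibliography}{99}

\bibitem{ADFS} N. Alon, I. Dinur, E. Friedgut and B. Sudakov, Graph products, Fourier analysis and spectral techniques, \emph{Geom. Funct. Anal.} 14 (2004), 913--940.

\bibitem{AZ} N. Alon and K. Zheng, Unitary signings and induced subgraphs of Cayley graphs of $\Z_2^n$, \emph{Adv. Comb.} (2020).

\bibitem{BKMTV} E. A. Bespalov, D. S. Krotov, A. A. Matiushev, A. A. Taranenko and K. V. Vorob'ev, Perfect 2-colorings of Hamming graphs, \emph{J. Combin. Des.} 29 (2021), 367--396.

\bibitem{Bourgain} J. Bourgain, On the distribution of the Fourier spectrum of Boolean functions, \emph{Israel J. Math.} 131 (2002), 269--276.

\bibitem{Brak} J. Brakensiek, Vertex isoperimetry and independent set stability for tensor powers of cliques, arXiv:1702.04432.

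\bibitem{CEFL} H. T. Chau, D. Ellis, E. Friedgut and N. Lifshitz, On the maximum degree of induced subgraphs of the Kneser graph, arXiv:2312.06370.

\bibitem{FK} P. Frankl and A. Kupavskii, Maximal degrees in subgraphs of Kneser graphs, arXiv:2004.08718.

\bibitem{Friedgut} E. Friedgut, Boolean functions with low average sensitivity depend on few coordinates, \emph{Combinatorica} 18 (1998), 27--35.

\bibitem{FKN} E. Friedgut, G. Kalai and A. Naor, Boolean functions whose Fourier transform is concentrated on the first two levels, \emph{Adv. in Appl. Math.} 29 (2002), 427--437.

\bibitem{GK} I. Garc\'ia-Marco and K. Knauer, On sensitivity in bipartite Cayley graphs, \emph{J. Combin. Theory Ser. B} 154 (2022), 211--238.

\bibitem{Huang} H. Huang, Induced subgraphs of hypercubes and a proof of the Sensitivity Conjecture, \emph{Ann. of Math.} 190 (2019), 949--955.

\bibitem{OD} R. O'Donnell, \emph{Analysis of Boolean Functions}, Cambridge University Press, 2014.

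\bibitem{Popova} E. Popova, On the minimum possible maximum degree of induced subgraphs of product graphs, arXiv:2609.32903.

\bibitem{PT} A. Potechin and H. Y. Tsang, A conjecture on induced subgraphs of Cayley graphs, arXiv:2003.13166.

\end{thebibliography}

\end{document}
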